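\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{mathrsfs,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[Sparse domination by mean oscillations]
{A short proof of sparse domination by mean oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner recently proved that a Dini-continuous Calder\'on--Zygmund operator with
$T(1)=0$ is pointwise dominated by a sparse sum of mean oscillations. We give a
short self-contained proof that uses no Calder\'on--Zygmund decomposition and no
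general sparse domination principle. Each dyadic cube is given a large subset in
advance, and the sparse family is obtained by keeping a cube whenever its subset
misses those of the larger cubes already kept.
\end{abstract}

\maketitle

\section{Introduction}

A family ${\mathcal S}$ of cubes in $\R^n$ is called $\eta$-sparse if one can find
pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in{\mathcal S}$, with
$|E_Q|\ge\eta|Q|$. Write $\langle f\rangle_Q:=|Q|^{-1}\int_Qf$. If $T$ is a
Calder\'on--Zygmund operator and $f\in L^1$ has compact support, then
\begin{equation}\label{classical}
|Tf|\lesssim\sum_{Q\in{\mathcal S}}\langle|f|\rangle_Q\chi_Q\quad\text{a.e.}
\end{equation}
for a suitable sparse family ${\mathcal S}$. This estimate goes back to
\cite{CR16,LN19} and, for Dini kernels, to Lacey \cite{La17}. Its proof was
simplified in \cite{L16,LO20}.

Benea and Bernicot \cite{BB18} discovered that, when $T(1)=0$ and the kernel is
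smooth enough, \eqref{classical} remains true with the coefficients
$$\Omega(f;Q):=\big\langle|f-\langle f\rangle_Q|\big\rangle_Q.$$
Lerner \cite{L26} then reached the full Dini class, whose definition is recalled
in Section~2. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{L26}}]\label{main}
Suppose that $T$ is a Dini-continuous Calder\'on--Zygmund operator, $T(1)=0$, and
$f\in L^1(\R^n)$ has compact support. Then there is a
$\frac{1}{2(5\sqrt n)^n}$-sparse family ${\mathcal S}$ for which
$$|Tf|\lesssim\sum_{Q\in{\mathcal S}}\Omega(f;Q)\chi_Q\quad\text{a.e.\ in }\R^n.$$
\end{theorem}

The proof in \cite{L26}, like that of the cancellative bounds in \cite{CLR26},
rests on the operator-free principle of Lerner, Lorist and Ombrosi \cite{LLO22}.
That principle is formulated through rearrangements and a sharp maximal function.
It is proved, as is \eqref{classical} in \cite{L16,LO20}, by applying the
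Calder\'on--Zygmund decomposition to an exceptional set and iterating inside the
stopping cubes. Two later papers treat kernels with H\"older regularity.
Di~Plinio \cite{DP26} obtains pointwise bounds with smaller coefficients from a
wavelet representation and an operator-free stopping principle, and Li \cite{Li26}
obtains bounds for the bilinear form from the dyadic representation theorem.

We reverse the usual order of the construction and choose the sets $E_Q$ before
the family. For \emph{every} dyadic cube $Q$, the weak type $(1,1)$ inequality
provides a large set $G_Q\subset Q$ on which a localized version of $Tf$ is under
control. Going from large cubes to small ones, we keep $Q$ if $G_Q$ misses the
sets of the cubes kept so far, as in the Vitali covering lemma. The resulting
family is sparse by definition. A discarded cube shares a good point with a larger
cube that was kept, and such a point suffices to compare the two localizations.
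No stopping cubes have to be constructed or measured, and medians, rearrangements
and sharp maximal functions do not appear. The only outside results used are the
weak type $(1,1)$ of the Hardy--Littlewood maximal operator and the Lebesgue
density theorem.

Several ingredients are borrowed. Subtracting a different constant from $f$ on each
cube comes from \cite{BB18,L26}. Proposition~\ref{harnack} below merges the
standard kernel estimate with the observation behind \cite[Proposition~2.3]{L26}.
Comparing two localizations at a point that is good for both is an idea of Lerner
and Ombrosi \cite{LO20}, and our top cubes are a variant of the covering in
\cite[Lemma~2.1]{LO20}. The part we believe to be new is the selection rule,
together with the way domination is deduced from it. (Rey \cite{R22} uses a greedy
algorithm for a different task, namely to find the sets $E_Q$ for a given Carleson
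family.)

Lerner applied Theorem~\ref{main} to settle a question of Hoang, Moen and P\'erez
about the Riesz potential $I_1g(x):=\int_{\R^n}g(y)|x-y|^{1-n}dy$. For
completeness we include this application, following his argument.

\begin{theorem}[{\cite[Theorem 1.2]{L26}}]\label{sobolev}
Let $n\ge2$. A Dini-continuous Calder\'on--Zygmund operator $T$ satisfies
$|Tf|\lesssim I_1(|\nabla f|)$ a.e.\ for all $f\in C_c^1(\R^n)$ exactly when
$T(1)\in L^\infty$.
\end{theorem}

Section~2 fixes the definitions and gives the one estimate that involves the
kernel. Both theorems are proved in Section~3.

\section{Preliminaries}

\subsection{Calder\'on--Zygmund operators}
Our hypotheses are those of \cite{L26}. A Dini-continuous Calder\'on--Zygmund
operator is a linear operator $T$ of weak type $(1,1)$ such that
$Tf(x)=\int K(x,y)f(y)\,dy$ for $x\notin\supp f$, where
\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}
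\quad\text{if }|x-x'|\le\tfrac12|x-y|,
\end{equation}
and the modulus of continuity $\omega$ satisfies
$\int_0^1\omega(t)\frac{dt}{t}<\infty$. In Theorem~\ref{main} and its proof,
implicit constants depend only on $n$, this integral, and
$\|T\|_{L^1\to L^{1,\infty}}$.

For $\varphi\in C_c^\infty$ with $\int\varphi=0$, one sets
\begin{equation}\label{T1}
\langle T(1),\varphi\rangle:=\int T\psi\cdot\varphi
+\int\Big(\int K(x,y)\varphi(x)\,dx\Big)(1-\psi(y))\,dy,
\end{equation}
where $\psi\in C_c^\infty$ is any function equal to $1$ near $\supp\varphi$; see
\cite[Definition~4.1.16]{G14}. As in \cite{L26}, the local integrability of
$T\psi$ is implicit in this definition. For $b\in L^\infty$, the notation $T(1)=b$
means that \eqref{T1} equals $\int b\varphi$ for all such $\varphi$.

Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes, and put
$$Nh:=|Th|+Mh,\qquad Q^*:=5\sqrt n\,Q.$$
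The operator $N$ is sublinear and of weak type $(1,1)$. The assumption $T(1)=0$
enters only through the next statement.

\begin{prop}\label{harnack}
Let $T(1)=0$, and let $P$ be a cube. If $h\in L^1$ has compact support and is
constant on $P^*$, then
$$\|Th\|_{L^\infty(P)}\lesssim\essinf_PNh.$$
\end{prop}

\begin{proof}
Let $x_P$ be the center of $P$, and define
$$Lu(x):=\int_{\R^n\setminus P^*}\big(K(x,y)-K(x_P,y)\big)u(y)\,dy,\qquad x\in P.$$
Applying \eqref{smooth} on the sets $2^kP^*\setminus2^{k-1}P^*$, we get
\begin{equation}\label{tail}
|Lu(x)|\lesssim\sum_{k\ge1}\omega(2^{-k})\langle|u|\rangle_{2^kP^*}\lesssim Mu(z)
\qquad(x,z\in P).
\end{equation}

Let $c$ be the value of $h$ on $P^*$, and take $\psi\in C_c^\infty$ equal to $1$
on $P^*$. If $\varphi$ has integral zero and is supported in the interior of $P$,
then by Fubini's theorem \eqref{T1} equals $\int_P(T\psi+L(1-\psi))\varphi$. Since
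$T(1)=0$, this gives the first of the following two identities. The second is the
kernel representation, which applies because $h-c\psi$ vanishes on $P^*$:
$$T\psi=-L(1-\psi)+\text{const},\qquad T(h-c\psi)=L(h-c\psi)+\text{const}
\qquad\text{a.e.\ on }P.$$
Hence $Th=L(h-c)+\text{const}$ a.e.\ on $P$. As $|c|\le Mh$ on $P$, \eqref{tail}
yields $|Th(x)-Th(z)|\lesssim Mh(z)$ for a.e.\ $x,z\in P$, and so
$|Th(x)|\lesssim Nh(z)$.
\end{proof}

\subsection{Dyadic cubes}\label{cubes}
We use the standard half-open dyadic cubes and write $\widehat Q$ for the parent
of $Q$. Note that $P\subset Q$ implies $2P\subset2Q$ and $P^*\subset Q^*$.

Given a cube $B$, let ${\mathscr D}$ be the family of dyadic cubes $Q$ with
$B\not\subset2Q$. It contains all sufficiently small dyadic cubes and all dyadic
subcubes of its members. The doubles of the ancestors of any dyadic cube exhaust
$\R^n$, so each $Q\in{\mathscr D}$ has only finitely many ancestors in
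${\mathscr D}$. We call $Q\in{\mathscr D}$ a \emph{top cube} if
$\widehat Q\notin{\mathscr D}$. In that case
\begin{equation}\label{top}
B\subset2\widehat Q\subset Q^*\quad\text{and}\quad|B|\le4^n|Q|\le\tfrac45|Q^*|.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{sobolev}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a cube $B\supset\supp f$, and let ${\mathscr D}$ be as in
Section~\ref{cubes}. For $Q\in{\mathscr D}$ put
$$\Omega_Q:=\Omega(f;Q^*),\qquad f_Q:=(f-c_Q)\chi_{Q^*},$$
where $c_Q:=0$ if $Q$ is a top cube and $c_Q:=\langle f\rangle_{Q^*}$ otherwise.
If $Q$ is a top cube, then \eqref{top} shows that $f_Q=f$ and that $f$ vanishes on
at least a fifth of $Q^*$, whence $|\langle f\rangle_{Q^*}|\le5\Omega_Q$. Thus
$\|f_Q\|_{L^1}\le6\Omega_Q|Q^*|$ for every $Q\in{\mathscr D}$. By the weak type of
$N$, there is a constant $\Lambda\lesssim1$ such that the sets
$$G_Q:=\{x\in Q:Nf_Q(x)\le\Lambda\Omega_Q\}\quad\text{satisfy}\quad
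|Q\setminus G_Q|\le2^{-n-2}|Q|.$$

For $P,Q\in{\mathscr D}$, write $P\prec Q$ if $P\subset Q$ and $|G_P\cap G_Q|>0$.
Clearly $Q\prec Q$. Also $Q\prec\widehat Q$ unless $Q$ is a top cube, since each of
$G_Q$ and $G_{\widehat Q}$ covers at least three quarters of $Q$. We claim that, with
a constant $1\le A\lesssim1$,
\begin{equation}\label{link}
P\prec Q\quad\Longrightarrow\quad
\Omega_P+\|Tf_Q-Tf_P\|_{L^\infty(P)}\le A\Omega_Q.
\end{equation}
Indeed, taking any $z\in G_P\cap G_Q$, we have
$$\Omega_P\le2\langle|f-c_Q|\rangle_{P^*}\le2Mf_Q(z)\le2\Lambda\Omega_Q.$$
Moreover, $h:=f_Q-f_P$ is constant on $P^*$, and
$Nh\le\Lambda(\Omega_Q+\Omega_P)\lesssim\Omega_Q$ a.e.\ on $G_P\cap G_Q$. So
\eqref{link} follows from Proposition~\ref{harnack}.

Now select a family ${\mathcal F}\subset{\mathscr D}$, starting from the top cubes
and moving down, by the rule
$$Q\in{\mathcal F}\quad\Longleftrightarrow\quad
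\text{there is no }R\in{\mathcal F}\text{ with }R\supsetneq Q\text{ and }Q\prec R.$$
Since dyadic cubes are nested or disjoint, the rule gives at once:
\begin{enumerate}[(a)]
\item the sets $G_Q$, $Q\in{\mathcal F}$, are pairwise disjoint up to null sets;
\item for each $Q\in{\mathscr D}$ there is $R\in{\mathcal F}$ with $Q\prec R$
(take $R=Q$ if $Q\in{\mathcal F}$).
\end{enumerate}
As ${\mathcal F}$ is countable, the null sets in (a) can be removed, and
${\mathcal S}:=\{Q^*:Q\in{\mathcal F}\}$ is $\frac1{2(5\sqrt n)^n}$-sparse. It
therefore suffices to prove that
\begin{equation}\label{goal}
|Tf|\lesssim\sigma:=\sum_{R\in{\mathcal F}}\Omega(f;R^*)\chi_R\quad\text{a.e.}
\end{equation}

We first show, by induction on the number of ancestors of $Q$ in ${\mathscr D}$,
that
\begin{equation}\label{chain}
\|Tf-Tf_Q\|_{L^\infty(Q)}\le2A^2\sum_{R\in{\mathcal F}:\,R\supsetneq Q}\Omega_R
\qquad(Q\in{\mathscr D}).
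\end{equation}
For a top cube the left-hand side is zero. For any other cube, (b) provides
$R\in{\mathcal F}$ with $Q\prec\widehat Q\prec R$, and \eqref{link} gives
$$\|Tf_R-Tf_Q\|_{L^\infty(Q)}\le A\Omega_R+A\Omega_{\widehat Q}\le2A^2\Omega_R.$$
Adding \eqref{chain} for $R$, we obtain \eqref{chain} for $Q$.

Finally, let $Q\in{\mathscr D}$, and let $R$ be as in (b). On $G_Q$ we have
$|Tf_Q|\le\Lambda\Omega_Q\le\Lambda A\Omega_R\le\Lambda A\sigma$. Together with
\eqref{chain}, this shows that
$$|Tf|\le(2A^2+\Lambda A)\,\sigma\quad\text{a.e.\ on }G_Q.$$
The set of points of $\R^n$ where this inequality fails thus occupies at most half
of every sufficiently small dyadic cube. By the Lebesgue density theorem it has
measure zero, and \eqref{goal} is proved.
\end{proof}

\begin{remark}
With $c_Q:=0$ and $\Omega_Q:=\langle|f|\rangle_{Q^*}$ for all $Q$, the same
argument proves \eqref{classical}. In that case Proposition~\ref{harnack} is needed
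only for $c=0$, where its proof makes no use of $T(1)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Let $T(1)=b\in L^\infty$. The operator $\widetilde Tf:=Tf-bf$ is of weak type
$(1,1)$, has the same kernel as $T$, and satisfies $\widetilde T(1)=0$. The term
$bf$ is handled by the classical inequality $|f|\lesssim I_1(|\nabla f|)$. By
\eqref{goal} and the Poincar\'e inequality
$\Omega(f;Q^*)\lesssim|Q|^{\frac1n-1}\int_{Q^*}|\nabla f|$, for a.e.\ $x$,
$$|\widetilde Tf(x)|\lesssim\int_{\R^n}|\nabla f(y)|
\sum_{\substack{Q\text{ dyadic}\\x\in Q,\ y\in Q^*}}|Q|^{\frac1n-1}\,dy
\lesssim I_1(|\nabla f|)(x),$$
since the sum is a geometric series over cubes of side length $\gtrsim|x-y|$.

Conversely, assume the pointwise bound. Fix $\theta\in C_c^\infty$ equal to $1$
near the origin, and let $\theta_r:=\theta(\cdot/r)$. Then
$I_1(|\nabla\theta_r|)=I_1(|\nabla\theta|)(\cdot/r)$, so
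$\|T\theta_r\|_{L^\infty}\lesssim1$ uniformly in $r$. Take $\psi=\theta_r$ in
\eqref{T1} and let $r\to\infty$. By \eqref{smooth} and $\int\varphi=0$, the inner
integral in \eqref{T1} is integrable in $y$ near infinity, so the second term tends
to zero. Hence $|\langle T(1),\varphi\rangle|\lesssim\|\varphi\|_{L^1}$, and the
Hahn--Banach theorem gives $T(1)\in L^\infty$.
\end{proof}

\end{document}
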